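\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{{\rm d}}
\newcommand{\M}{\mathcal M}
\newcommand{\ord}{{\rm ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The rate of convergence in the Sato--Tate law:\\ lower bounds in Wasserstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix an elliptic curve over $\Q$, or a holomorphic newform with trivial character, without complex multiplication. Let $W_2(x)$ be the quadratic Wasserstein distance between the Sato--Tate measure and the empirical measure of the Frobenius angles at the primes $p\leq x$. We prove unconditionally that the logarithmic mean of $xW_2(x)^2$ over $x\leq X$, taken with a Fej\'er weight, is at least $(\frac12+o(1))(\log\log X)^2$. In particular $W_2(x)=\Omega(x^{-1/2}\log\log x)$. A heuristic suggests that both the order of growth and the constant $\frac12$ are exact. For Wasserstein distances of order greater than $3$ we gain a power of $\log x$. The proof applies positivity in the explicit formula to almost $\log X$ symmetric power $L$-functions, and requires no independence of their zeros.
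\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a holomorphic cuspidal newform of even weight $k\geq 2$, level $N$ and trivial character, without complex multiplication. For instance, $f$ may be attached to a non-CM elliptic curve over $\Q$. Write its normalized Hecke eigenvalues as $\lambda_f(p)=2\cos\theta_p$ with $\theta_p\in[0,\pi]$. The Sato--Tate law, proved in this generality in~\cite{BGHT}, asserts that
$$
\mu_x:=\frac1{\pi(x)}\sum_{p\leq x}\delta_{\theta_p}
\qquad\text{converges weakly to}\qquad
\mu:=\frac2\pi\sin^2\theta\,\d\theta
$$
as $x\to\infty$. The speed of this convergence, which is the subject of Mazur's survey~\cite{Ma}, is not known. Akiyama and Tanigawa~\cite{AT} conjectured, for elliptic curves, that the discrepancy of $\mu_x$ is $O(x^{-1/2+\varepsilon})$. Thorner~\cite{Th} obtained the unconditional bound $O(\log_2x/\sqrt{\log x})$, where $\log_j$ stands for the $j$-th iterate of the logarithm. Under the Riemann hypothesis for all symmetric power $L$-functions of $f$, which we call GRH from now on, the discrepancy is $O(x^{-1/4}\log x)$ (see~\cite{RT,Th}).

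Much more can be said about a single test function. The characters
$$
\chi_m(\theta):=\frac{\sin((m+1)\theta)}{\sin\theta}=\sum_{j=0}^m\e^{i(m-2j)\theta}\qquad(m\geq0)
$$
of ${\rm SU}(2)$ form an orthonormal basis of $L^2(\mu)$. Write $\nu(g):=\int g\,\d\nu$. Assuming GRH and the linear independence of the ordinates of the zeros, Sarnak~\cite{Sa} described the limiting distribution of $\sqrt x\,\mu_x(\chi_m)$ for $m\geq1$. He also predicted that the variance becomes infinite for the discontinuous test function ${\rm sgn}(\cos\theta)$. Under GRH, Fit\'e and Guitart~\cite{FG} studied the logarithmic mean square of $\sqrt x\,\mu_x(g)$ for a fixed virtual character $g$ of mean zero, which is finite. Thus a fixed character converges at the rate $x^{-1/2}$ on average. Littlewood's method yields an extra factor $\log_3x$ for exceptional values of $x$. Little more can be expected from a single $L$-function: in the prime number theorem, the maximal gain is conjectured to be $(\log_3x)^2$ (see~\cite[Chapter 15]{MV}).

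Our purpose is to show that the measures $\mu_x$ themselves converge more slowly than this, even on average. We work with the Wasserstein metrics, whose use in arithmetic equidistribution is advocated by Kowalski and Untrau~\cite{KU}. They single out the quadratic one in~\cite[\S1.3]{KU}, and Rahimi~\cite{Ra} has since treated the metrics of all orders for Kloosterman sums over a finite field. For $r\geq1$ we put
$$
W_r(x):=\inf_{\Pi}\Big(\iint|\theta-\theta'|^r\,\d\Pi(\theta,\theta')\Big)^{1/r},
$$
where $\Pi$ runs over the probability measures on $[0,\pi]^2$ with marginals $\mu$ and $\mu_x$. Note that $|\theta-\theta'|$ is the geodesic distance between two conjugacy classes of ${\rm SU}(2)$. We also consider the weighted $L^2$ discrepancy
$$
\Delta(x):=\Big(\frac\pi2\int_0^\pi\big(\mu_x([0,\theta])-\mu([0,\theta])\big)^2\frac{\d\theta}{\sin^2\theta}\Big)^{1/2}.
$$
Averages over $x\leq X$ are taken on the logarithmic scale with the Fej\'er weight, that is
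$$
\M_X\big(h(x)\big):=\frac2{\log X}\int_2^X\Big(1-\frac{\log x}{\log X}\Big)h(x)\frac{\d x}x .
$$
The total mass $\M_X(1)$ is at most $1$ and tends to $1$. All implied constants in this paper may depend on $f$.

\begin{theorem}\label{thm:main}
Unconditionally, for all large enough $X$ we have
\begin{equation}\label{eq:main}
\M_X\big(xW_2(x)^2\big)\geq\tfrac12(\log_2X)^2+O(\log_2X\log_3X).
\end{equation}
The same bound holds with $\Delta(x)$ in place of $W_2(x)$.
\end{theorem}

In particular, the normalized error term has infinite mean square in these metrics. For distances of higher order the growth is faster.

\begin{theorem}\label{thm:higher}
Fix $r>3$. Unconditionally, for all large enough $X$ we have
$$
\M_X\big(xW_r(x)^2\big)\gg_r\frac{(\log X)^{1-3/r}}{(\log_2X)^2}.
$$
\end{theorem}

Since $\M_X(1)\leq1$, the following $\Omega$-results are immediate.

\begin{corollary}\label{cor:omega}
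We have
$$
\limsup_{x\to\infty}\frac{\sqrt x\,W_2(x)}{\log_2x}\geq\frac1{\sqrt2},
\qquad\text{and}\qquad
W_r(x)=\Omega\Big(\frac{(\log x)^{\frac12-\frac3{2r}}}{\sqrt x\log_2x}\Big)\quad(r>3).
$$
\end{corollary}

As far as we know, the best lower bound on $W_2(x)$ available from earlier work is the bound $\Omega(x^{-1/2}\log_3x)$ given by Littlewood's method.

\begin{remark}
We expect~\eqref{eq:main} to be an asymptotic equality, for the following heuristic reason. To first order, $W_2(x)^2$ should be equal to $\sum_{m\geq1}\mu_x(\chi_m)^2/(m(m+2))$. As long as $m\log m$ is smaller than $\log X$, the range $x\leq X$ is long enough to separate the low zeros of the $m$-th symmetric power $L$-function, and they should give $x\mu_x(\chi_m)^2$ a mean value close to $m\log m$. For larger $m$ the numbers $\chi_m(\theta_p)$ should behave like independent random variables, giving a mean value of order $\log X$. The first range contributes $(\frac12+o(1))(\log_2X)^2$ and the second $O(\log_2X)$. We do not prove any upper bound. Indeed, by Lemma~\ref{lem:off} an upper bound $O(X^\varepsilon)$ for every $\varepsilon>0$ would already imply GRH.
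\end{remark}

\begin{remark}
The weight $1/\sin^2\theta$, or equivalently the use of the geodesic distance, is essential to our argument. Without it the relevant test functions are the differences $\chi_m-\chi_{m-2}$, and common zeros of two symmetric power $L$-functions could cancel. For this reason we do not obtain~\eqref{eq:main} for the unweighted discrepancy, and Sarnak's prediction for the signs of $\lambda_f(p)$ remains open.
\end{remark}

Let us indicate the origin of the tools involved. Under GRH, we discard the off-diagonal terms in a double sum over zeros by positivity. This is an instance of the majorant principle (see~\cite[Chapter 7]{Mo}). It was used in place of linear independence by de la Bret\`eche and Fiorilli~\cite{BF}, and by de la Bret\`eche, Fiorilli and Jouve~\cite{BFJ} for class functions with non-negative Fourier coefficients on a finite Galois group. These works count primes with a smooth weight of positive type. We need the sharp cut-off $p\leq x$ with no loss in the constant, and Lemma~\ref{lem:pos} provides this. The comparison of $W_2$ with a negative Sobolev norm is classical (see~\cite[\S7.6]{Vi}). When GRH fails, we isolate one zero by means of a kernel of the kind used by Pintz~\cite{Pi}.

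We recall the properties of symmetric power $L$-functions in~\S\ref{sec:sym}, where we also deal with zeros off the critical line. In~\S\ref{sec:zeros} we express $\mu_x(\chi_m)$ in terms of zeros, uniformly in $m$. Both theorems are proved in~\S\ref{sec:proofs}.

\section{Symmetric power $L$-functions}\label{sec:sym}

Let $m\geq1$, and set
$$
\ell_m:=m\log(2m).
$$
Newton and Thorne~\cite{NT1,NT2} proved that ${\rm Sym}^mf$ is a cuspidal automorphic representation of ${\rm GL}_{m+1}$ over $\Q$. Its $L$-function $L_m(s)$ has the following properties, for which we refer to~\cite[\S6]{Th} and~\cite[Chapter 5]{IK}.

\begin{itemize}
\item For ${\rm Re}(s)>1$ we have $-L_m'(s)/L_m(s)=\sum_n\Lambda_m(n)n^{-s}$. The coefficients are real and satisfy $|\Lambda_m(n)|\leq(m+1)\Lambda(n)$, and $\Lambda_m(p^a)=\chi_m(a\theta_p)\log p$ for $p\nmid N$.

\item The function $L_m(s)$ is entire, with polynomial growth in vertical strips. Put $\Gamma_\R(s):=\pi^{-s/2}\Gamma(s/2)$. The completed function
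$$
\xi_m(s):=q_m^{s/2}\prod_{j=0}^m\Gamma_\R(s+\kappa_{m,j})\,L_m(s)
$$
is entire of order $1$, and $\xi_m(s)=\pm\xi_m(1-s)$. The conductor satisfies $0\leq\log q_m\ll\ell_m$.

\item With $\Gamma_\C(s):=\Gamma_\R(s)\Gamma_\R(s+1)$, the product of gamma factors is
$$
\prod_{j=1}^h\Gamma_\C\big(s+(j-\tfrac12)(k-1)\big)
\qquad\text{or}\qquad
\Gamma_\R(s+\epsilon_m)\prod_{j=1}^h\Gamma_\C\big(s+j(k-1)\big),
$$
according to whether $m=2h-1$ or $m=2h$. Here $\epsilon_m\in\{0,1\}$.
\end{itemize}

In particular $0\leq\kappa_{m,j}\ll m$, and Stirling's formula gives
\begin{equation}\label{eq:Am}
A_m:=\tfrac12\log q_m+\sum_{j=0}^m\frac{\Gamma_\R'}{\Gamma_\R}(1+\kappa_{m,j})
=\tfrac12m\log m+\tfrac12\log q_m+O(m).
\end{equation}
We will use the counting functions
$$
\psi_m(x):=\sum_{n\leq x}\Lambda_m(n),\qquad
\vartheta_m(x):=\sum_{p\leq x}\chi_m(\theta_p)\log p,\qquad
P_m(x):=\sum_{p\leq x}\chi_m(\theta_p),
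$$
the last two of which also make sense for $m=0$. Chebyshev's estimates imply that
\begin{equation}\label{eq:trivial}
\psi_m(x)\ll mx,\qquad\psi_m(x)-\vartheta_m(x)\ll m\sqrt x\qquad(x\geq1).
\end{equation}

The next lemma reduces our theorems to the case in which GRH holds.

\begin{lemma}\label{lem:off}
Suppose that for some $m\geq1$ the function $L_m(s)$ has a zero $\rho_0$ of real part $\beta>\frac12$. Then for all large enough $X$,
$$
\M_X\big(x\mu_x(\chi_m)^2\big)\gg_{m,\rho_0}\frac{X^{(2\beta-1)/4}}{(\log X)^2}.
$$
\end{lemma}

\begin{proof}
In this proof the implied constants may depend on $m$ and $\rho_0$. Let $a$ be the order of $\rho_0$, and put $F(s):=L_m(s)(s-\rho_0)^{-a}\e^{s^2}$. This function is entire, it decays rapidly in vertical strips, and $F(\rho_0)\neq0$. For $y\geq2$ consider
$$
J(y):=-\frac1{2\pi i}\int_{(2)}\frac{L_m'}{L_m}(s)F(s)y^s\,\d s .
$$
The only pole of the integrand is a simple one at $\rho_0$. Moving the contour to ${\rm Re}(s)=0$, we find that $J(y)=-aF(\rho_0)y^{\rho_0}+O(1)$.

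We also have $-L_m'(s)/L_m(s)=s\int_1^\infty\psi_m(t)t^{-s-1}\d t$ for ${\rm Re}(s)>1$. Hence
$$
J(y)=\int_1^\infty\psi_m(t)\,\omega\Big(\frac yt\Big)\frac{\d t}t,
\qquad\text{where}\qquad
\omega(z):=\frac1{2\pi i}\int_{(2)}sF(s)z^s\,\d s\ll\min(z^{1/2},z^2).
$$
By~\eqref{eq:trivial}, the range $t>y^2$ contributes $O(1)$. Taking $y=\sqrt Y$, we deduce that for all large $Y$,
$$
I(Y):=\int_1^Y\frac{|\psi_m(t)|}{t^{3/2}}\,\d t\gg Y^{(2\beta-1)/4}.
$$
Now $\vartheta_m(t)=P_m(t)\log t-\int_2^tP_m(v)\,\d v/v$ and $P_m(t)\log t\ll t|\mu_t(\chi_m)|$. Thus~\eqref{eq:trivial} and the Cauchy--Schwarz inequality give
$$
I(Y)\ll\log Y+\int_2^Y\frac{|P_m(t)|\log t}{t^{3/2}}\,\d t
\ll\log Y+\Big(\log Y\int_2^Y\mu_t(\chi_m)^2\,\d t\Big)^{1/2}.
$$
Therefore $\int_2^Y\mu_t(\chi_m)^2\d t\gg Y^{\beta-1/2}/\log Y$. We conclude by taking $Y=\sqrt X$, since $1-\log x/\log X\geq\frac12$ for $x\leq\sqrt X$.
\end{proof}

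\section{Sums over zeros of symmetric power $L$-functions}\label{sec:zeros}

We assume GRH throughout this section. We denote by $\rho=\frac12+i\gamma$ the zeros of $\xi_m$, repeated according to multiplicity and including $\rho=\frac12$ if it is a zero. They are symmetric under $\gamma\mapsto-\gamma$. The function $z\mapsto\xi_m(\frac12+z)$ is even or odd, so its Hadamard factorization gives
\begin{equation}\label{eq:hadamard}
\frac{\xi_m'}{\xi_m}(s)=\lim_{T\to\infty}\sum_{|\gamma|\leq T}\frac1{s-\rho}.
\end{equation}
Taking real parts at $s=2+it$, we obtain the usual bound
\begin{equation}\label{eq:count}
\#\{\rho\colon|\gamma-t|\leq1\}\ll m\log\big(m(|t|+2)\big).
\end{equation}
We will study the sums
$$
b_m:=\sum_\rho\frac1{|\rho|^2},\qquad G_m(u):=\sum_\rho\frac{\e^{i\gamma u}}\rho .
$$
By~\eqref{eq:count} we have $b_m\ll\ell_m$. As for the second sum, majorizing the indicator function of $[v,v+1]$ by $\e^{1-(u-v)^2}$ shows that for $v\in\R$ and $0\leq T\leq T'$,
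$$
\int_v^{v+1}\Big|\sum_{T\leq|\gamma|\leq T'}\frac{\e^{i\gamma u}}\rho\Big|^2\d u
\ll\sum_{|\gamma|\geq T}\frac1{|\rho|^2}\sum_{\gamma'}\e^{-(\gamma-\gamma')^2/4}
\ll\frac{m^2\log^2(m(T+2))}{T+1}.
$$
Hence the partial sums over $|\gamma|\leq T$ converge in $L^2([v,v+1])$, uniformly in $v$. This defines $G_m$ almost everywhere as a real-valued function, and
\begin{equation}\label{eq:local}
\int_v^{v+1}G_m(u)^2\,\d u\ll\ell_m^2\qquad(v\in\R).
\end{equation}

\begin{lemma}\label{lem:explicit}
Assume GRH. Uniformly in $m\geq1$, we have for almost all $u>0$
$$
\e^{u/2}G_m(u)=-\psi_m(\e^u)+A_m+\tfrac12b_m+O\big(m(1+u+|\log u|)\big).
$$
\end{lemma}

\begin{proof}
We compare Laplace transforms for ${\rm Re}(s)>1$. Since ${\rm Re}(1/\rho)=1/(2|\rho|^2)$, termwise integration and~\eqref{eq:hadamard} give
$$
\int_0^\infty\e^{u/2}G_m(u)\e^{-su}\,\d u=\sum_\rho\frac1{\rho(s-\rho)}
=\frac1s\Big(\frac{\xi_m'}{\xi_m}(s)+\frac{b_m}2\Big).
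$$
For $\kappa\geq0$, the integral formula for the digamma function shows that
$$
\frac{\Gamma_\R'}{\Gamma_\R}(s+\kappa)-\frac{\Gamma_\R'}{\Gamma_\R}(1+\kappa)
=\int_0^\infty\e^{-\kappa v}\frac{\e^{-v}-\e^{-sv}}{1-\e^{-2v}}\,\d v
=s\int_0^\infty R_\kappa(u)\e^{-su}\,\d u,
$$
where
$$
R_\kappa(u):=\int_u^\infty\frac{\e^{-\kappa v}}{2\sinh v}\,\d v-\int_0^u\frac{\e^{-\kappa v}}{1+\e^{-v}}\,\d v\ll1+u+|\log u|,
$$
uniformly in $\kappa$. Finally, $L_m'(s)/(sL_m(s))$ is the Laplace transform of $-\psi_m(\e^u)$. By uniqueness of the Laplace transform, we have almost everywhere
\[
\e^{u/2}G_m(u)=-\psi_m(\e^u)+A_m+\tfrac12b_m+\sum_{j=0}^mR_{\kappa_{m,j}}(u).\qedhere
\]
\end{proof}

Our first application of this formula is an estimate for $b_m$.

\begin{lemma}\label{lem:bm}
Assume GRH. For $m\geq1$ we have
$$
b_m=m\log m+\log q_m+O\big(m\log_2(3m)\big).
$$
\end{lemma}

\begin{proof}
For $v>0$, termwise integration gives
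$$
\int_0^v\e^{-u/2}G_m(u)\,\d u=\sum_\rho\frac{1-\e^{-v\overline\rho}}{|\rho|^2}=b_m+O(\ell_m\e^{-v/2}).
$$
By Lemma~\ref{lem:explicit} and~\eqref{eq:trivial}, the same integral is equal to
$$
A_m+\tfrac12b_m+O\big(\ell_m\e^{-v}+m(1+v)\big).
$$
We take $v=2\log_2(3m)$ and apply~\eqref{eq:Am}.
\end{proof}

We now return to the measures $\mu_x$, and define
$$
E_m(u):=\e^{u/2}\mu_{\e^u}(\chi_m).
$$
The bound~\eqref{eq:trivial} on the contribution of the squares of primes is too weak for our purposes, so we need some cancellation in that sum.

\begin{lemma}\label{lem:weyl}
Assume GRH, and let $m\geq1$. For $x\geq2$ we have
\begin{equation}\label{eq:pointwise}
\mu_x(\chi_m)\ll\ell_mx^{-1/4}.
\end{equation}
Moreover, for almost all $u\geq24\log(2m)$,
\begin{equation}\label{eq:EG}
E_m(u)=-G_m(u)+O\Big(1+\frac{\ell_m+|G_m(u)|}u\Big).
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:explicit}, \eqref{eq:local} and~\eqref{eq:trivial} imply that
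\begin{equation}\label{eq:cramer}
\int_x^{2x}\big(\psi_m(t)^2+\vartheta_m(t)^2\big)\d t\ll\ell_m^2x^2\qquad(x\geq1).
\end{equation}
In particular, some $t\in[x,x+x^{2/3}]$ satisfies $\vartheta_m(t)\ll\ell_mx^{2/3}$. For this $t$ we trivially have $\vartheta_m(t)-\vartheta_m(x)\ll mx^{2/3}\log(2x)$, so that
\begin{equation}\label{eq:theta}
\vartheta_m(x)\ll\ell_mx^{3/4}\qquad(x\geq1).
\end{equation}
Summing by parts and applying~\eqref{eq:cramer} on dyadic intervals, we obtain
\begin{equation}\label{eq:abel}
P_m(x)=\frac{\vartheta_m(x)}{\log x}+\int_2^x\frac{\vartheta_m(t)}{t(\log t)^2}\,\d t
=\frac{\vartheta_m(x)}{\log x}+O\Big(\frac{\ell_m\sqrt x}{(\log x)^2}\Big).
\end{equation}
Together with~\eqref{eq:theta}, this proves~\eqref{eq:pointwise}.

Next, we have the identity $\chi_m(2\theta)=\sum_{j=0}^m(-1)^{m-j}\chi_{2j}(\theta)$, which telescopes after multiplication by $\sin2\theta$. The powers of ramified primes and the prime powers $p^a$ with $a\geq3$ contribute $O(mx^{1/3})$ to $\psi_m(x)-\vartheta_m(x)$. Therefore
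$$
\psi_m(x)-\vartheta_m(x)=\sum_{j=0}^m(-1)^{m-j}\vartheta_{2j}(\sqrt x)+O(mx^{1/3})\ll\sqrt x+m^3x^{3/8},
$$
by Chebyshev's bound for $j=0$ and by~\eqref{eq:theta} for $j\geq1$. For $x=\e^u\geq(2m)^{24}$ this is $O(\sqrt x)$, and Lemma~\ref{lem:explicit} then shows that $\e^{-u/2}\vartheta_m(\e^u)=-G_m(u)+O(1)$ almost everywhere. We insert this in~\eqref{eq:abel} and divide by $\pi(\e^u)=(1+O(1/u))\e^u/u$ to get~\eqref{eq:EG}.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:higher}: Positivity and transport}\label{sec:proofs}

The coefficients $1/\rho$ of $G_m$ are not positive, and the primes only correspond to the half-line $u>0$. The following lemma shows that neither fact costs more than a small error term. We write $w(u):=1-|u|/U$.

\begin{lemma}\label{lem:pos}
Let $\gamma\mapsto a_\gamma$ be an even, non-negative and finitely supported function on $\R$. Put $\rho=\frac12+i\gamma$ and $G(u):=\sum_\gamma a_\gamma\e^{i\gamma u}/\rho$. Then for $U>0$,
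$$
\frac2U\int_0^Uw(u)G(u)^2\,\d u\geq\sum_\gamma\frac{a_\gamma^2}{|\rho|^2}-\frac1{U^2}\Big(\sum_\gamma\frac{a_\gamma}{|\rho|^2}\Big)^2 .
$$
\end{lemma}

\begin{proof}
The function $K(u):=\sum_\gamma a_\gamma\e^{i\gamma u}/|\rho|^2$ is real and even, and $|K(u)|\leq K(0)$. We have $G=\frac12K-K'$, and consequently $G(u)^2-G(-u)^2=-(K^2)'(u)$. Integrating by parts,
$$
\int_0^Uw(u)\big(G(u)^2-G(-u)^2\big)\d u=K(0)^2-\frac1U\int_0^UK(u)^2\,\d u\geq0 .
$$
It is therefore enough to prove the lower bound for $U^{-1}\int_{-U}^Uw(u)G(u)^2\d u$. Set
$$
\Phi(t):=\frac1U\int_{-U}^Uw(u)\e^{itu}\,\d u=\frac{2(1-\cos Ut)}{(Ut)^2},
$$
so that $\Phi\geq0$ and $\Phi(0)=1$. Since $2\,{\rm Re}(\overline\rho\rho')=|\rho|^2+|\rho'|^2-(\gamma-\gamma')^2$, expanding the square gives
\begin{align*}
\frac1U\int_{-U}^Uw(u)G(u)^2\,\d u
&=\sum_{\gamma,\gamma'}a_\gamma a_{\gamma'}\frac{{\rm Re}(\overline\rho\rho')}{|\rho\rho'|^2}\Phi(\gamma-\gamma')\\
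&=\sum_{\gamma,\gamma'}\frac{a_\gamma a_{\gamma'}}{|\rho|^2}\Phi(\gamma-\gamma')-\frac{K(0)^2-K(U)^2}{U^2}.
\end{align*}
All terms in the last sum are non-negative, and we keep only those with $\gamma=\gamma'$.
\end{proof}

From now on $U:=\log X$ is large. We put $u_0:=30\log U$ and
$$
\|h\|^2:=\frac2U\int_{u_0}^Uw(u)h(u)^2\,\d u .
$$
The change of variables $x=\e^u$ shows that $\M_X(h(\log x)^2)\geq\|h\|^2$.

\begin{proposition}\label{prop:variance}
Assume GRH. Uniformly for all non-negative real numbers $(c_m)_{1\leq m\leq U}$, we have
$$
\Big\|\sum_mc_mE_m\Big\|\geq\Big(\sum_mc_m^2b_m\Big)^{1/2}
+O\Big(\sum_mc_m+\Big(\frac{\log U}U\Big)^{1/2}\sum_mc_m\ell_m\Big).
$$
\end{proposition}

\begin{proof}
Put $G:=\sum_mc_mG_m$ and $B:=\sum_mc_m\ell_m$. We apply Lemma~\ref{lem:pos} with
$$
a_\gamma:=\sum_mc_m\,\ord_{s=\frac12+i\gamma}\,\xi_m(s)\qquad(|\gamma|\leq T),
$$
and $a_\gamma:=0$ for $|\gamma|>T$. The orders are non-negative integers and $c_m\geq0$, whence
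$$
a_\gamma^2\geq\sum_mc_m^2\,\ord_{s=\frac12+i\gamma}\,\xi_m(s).
$$
Letting $T\to\infty$ and recalling that $b_m\ll\ell_m$, we obtain
$$
\frac2U\int_0^Uw(u)G(u)^2\,\d u\geq\sum_mc_m^2b_m+O\Big(\frac{B^2}{U^2}\Big).
$$
By~\eqref{eq:local} and Minkowski's inequality, the range $0\leq u\leq u_0$ contributes $O(B^2u_0/U)$ to the left-hand side. Thus
$$
\|G\|\geq\Big(\sum_mc_m^2b_m\Big)^{1/2}+O\Big(B\Big(\frac{\log U}U\Big)^{1/2}\Big).
$$
Finally, $u_0\geq24\log(2m)$ for all $m\leq U$. Hence~\eqref{eq:EG} and~\eqref{eq:local} give $\|E_m+G_m\|\ll1+\ell_mU^{-1/2}$, and the result follows from the triangle inequality.
\end{proof}

It remains to pass from test functions to Wasserstein distances.

\begin{lemma}\label{lem:transport}
Let $x\geq2$, $r\geq2$ and $r':=r/(r-1)$. Let $g\colon[0,\pi]\to\R$ be of class $C^2$, and let $D>0$ be such that $\|g'\|_{L^{r'}(\mu)}\leq D$. Then, with $t:=|\mu_x(g)-\mu(g)|/D$, we have
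$$
W_r(x)\geq t\Big(1-\frac{\|g''\|_\infty}{2D}\,t\Big).
$$
\end{lemma}

\begin{proof}
Taylor's formula gives $|g(\theta')-g(\theta)|\leq|g'(\theta)|\,|\theta'-\theta|+\frac12\|g''\|_\infty|\theta'-\theta|^2$. We integrate this against a measure $\Pi$ with marginals $\mu$ and $\mu_x$, apply H\"older's inequality to both terms, and take the infimum over $\Pi$. The outcome is
$$
Dt\leq DW_r(x)+\tfrac12\|g''\|_\infty W_r(x)^2 .
$$
If $W_r(x)\leq t$, the claim follows on replacing $W_r(x)^2$ by $t^2$. Otherwise it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $g$ of class $C^1$, integration by parts and the Cauchy--Schwarz inequality show that
\begin{equation}\label{eq:dual}
|\mu_x(g)-\mu(g)|\leq\|g'\|_{L^2(\mu)}\Delta(x).
\end{equation}
We also have $|\mu_x(g)-\mu(g)|\leq\|g'\|_\infty W_r(x)$ for every $r\geq1$. If GRH is false, then by the functional equation some $L_m$ has a zero of real part greater than $\frac12$. Taking $g=\chi_m$, Lemma~\ref{lem:off} shows that $\M_X(x\Delta(x)^2)$ and $\M_X(xW_r(x)^2)$ exceed a positive power of $X$ for all large $X$. We may therefore assume GRH, both here and in the proof of Theorem~\ref{thm:higher}.

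Let $M:=\lfloor U/(\log U)^2\rfloor$, and define
$$
H(x):=\Big(\sum_{m=1}^M\frac{\mu_x(\chi_m)^2}{m(m+2)}\Big)^{1/2},
\qquad
g_x:=\sum_{m=1}^M\frac{\mu_x(\chi_m)}{m(m+2)}\chi_m .
$$
The differential equation $(\sin^2\theta\,\chi_m')'=-m(m+2)\sin^2\theta\,\chi_m$ implies that the derivatives $\chi_m'$ are orthogonal in $L^2(\mu)$, with squared norms $m(m+2)$. Hence
$$
\mu_x(g_x)-\mu(g_x)=H(x)^2=\|g_x'\|_{L^2(\mu)}^2,
$$
and~\eqref{eq:dual} gives $\Delta(x)\geq H(x)$. Furthermore $\|\chi_m''\|_\infty\leq\sum_{j=0}^m(m-2j)^2=\frac13m(m+1)(m+2)$. By the Cauchy--Schwarz inequality,
$$
\|g_x''\|_\infty\leq\frac13\sum_{m=1}^M(m+1)|\mu_x(\chi_m)|\leq2M^{5/2}H(x).
$$
If $H(x)\neq0$, Lemma~\ref{lem:transport} with $D=t=H(x)$ yields $W_2(x)\geq H(x)(1-M^{5/2}H(x))$, and this is trivial if $H(x)=0$. For $x\geq\e^{u_0}=U^{30}$, the bound~\eqref{eq:pointwise} shows that $M^{5/2}H(x)\ll U^{7/2}x^{-1/4}\leq U^{-4}$. It follows that both $\M_X(xW_2(x)^2)$ and $\M_X(x\Delta(x)^2)$ are at least
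\begin{equation}\label{eq:reduction}
\big(1+O(U^{-4})\big)\sum_{m=1}^M\frac{\|E_m\|^2}{m(m+2)}.
\end{equation}

We now apply Proposition~\ref{prop:variance} to each $E_m$ separately. After squaring, we obtain
$$
\|E_m\|^2\geq b_m+O\Big(\ell_m^{1/2}+\ell_m^{3/2}\Big(\frac{\log U}U\Big)^{1/2}\Big).
$$
The total contribution of these error terms to the sum in~\eqref{eq:reduction} is
$$
\ll1+(\log U)^2\Big(\frac MU\Big)^{1/2}\ll\log U .
$$
As for the main terms, Lemma~\ref{lem:bm} and the inequality $\log q_m\geq0$ give
$$
\sum_{m=1}^M\frac{b_m}{m(m+2)}\geq\sum_{m=1}^M\frac{\log m+O(\log_2(3m))}{m+2}
=\tfrac12(\log U)^2+O(\log U\log_2U).
$$
Since $U=\log X$, this is the claimed bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
As explained above, we may assume GRH. We use a single test function, concentrated near the endpoints of $[0,\pi]$. Let
$$
n:=\big\lfloor U^{1/2}(\log U)^{-3/2}\big\rfloor,\qquad g:=\chi_n^4=\sum_{m=0}^{4n}c_m\chi_m .
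$$
We have $\chi_n^2=\sum_{j=0}^n\chi_{2j}$, and the product of two irreducible characters of ${\rm SU}(2)$ is a sum of distinct irreducible characters. Thus $0\leq c_m\leq(n+1)^2$, so the error term in Proposition~\ref{prop:variance} is
$$
\ll n^3+\Big(\frac{\log U}U\Big)^{1/2}n^4\log U\ll n^3 .
$$
Evaluating at $\theta=0$ shows that $\sum_mc_m(m+1)=(n+1)^4$, and the terms with $m<\sqrt n$ contribute $O(n^3)$ to this sum. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:bm},
$$
n^8\ll\Big(\sum_{m\geq1}c_m^2b_m\Big)\sum_{\sqrt n\leq m\leq4n}\frac{(m+1)^2}{b_m}
\ll\frac{n^2}{\log n}\sum_{m\geq1}c_m^2b_m .
$$
Hence, for large $U$, Proposition~\ref{prop:variance} gives
\begin{equation}\label{eq:endpoint}
\big\|\e^{u/2}\big(\mu_{\e^u}(g)-\mu(g)\big)\big\|=\Big\|\sum_{m\geq1}c_mE_m\Big\|\gg n^3\sqrt{\log n}.
\end{equation}

Put $\varphi:=\min(\theta,\pi-\theta)$. From the two expressions for $\chi_n$ we see that $\chi_n(\theta)\ll n/(1+n\varphi)$ and $\chi_n'(\theta)\ll n^2/(1+n\varphi)$. Therefore
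$$
\|g'\|_{L^{r'}(\mu)}\ll n^5\Big(\int_0^{\pi/2}\frac{\varphi^2\,\d\varphi}{(1+n\varphi)^{4r'}}\Big)^{1/r'}\ll n^{5-3/r'}=n^{2+3/r},
$$
and we may apply Lemma~\ref{lem:transport} with $D\asymp n^{2+3/r}$. We have $\|g''\|_\infty\ll n^6$, and~\eqref{eq:pointwise} gives $t\ll n^4x^{-1/4}\log U$. For $x\geq U^{30}$, the quantity $\|g''\|_\infty t/D$ is thus $O(U^{-2})$. In this range we get
$$
W_r(x)\gg n^{-2-3/r}\,|\mu_x(g)-\mu(g)| .
$$
Combining this with~\eqref{eq:endpoint}, we conclude that
\[
\M_X\big(xW_r(x)^2\big)\gg n^{2-6/r}\log n\gg\frac{U^{1-3/r}}{(\log U)^2}.\qedhere
\]
\end{proof}

\begin{thebibliography}{BGHT}

\bibitem[AT]{AT} S.~Akiyama and Y.~Tanigawa, \emph{Calculation of values of $L$-functions associated to elliptic curves}, Math. Comp. \textbf{68} (1999), 1201--1231.

\bibitem[BGHT]{BGHT} T.~Barnet-Lamb, D.~Geraghty, M.~Harris and R.~Taylor, \emph{A family of Calabi--Yau varieties and potential automorphy II}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 29--98.

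\bibitem[BF]{BF} R.~de la Bret\`eche and D.~Fiorilli, \emph{On a conjecture of Montgomery and Soundararajan}, Math. Ann. \textbf{381} (2021), 575--591.

\bibitem[BFJ]{BFJ} R.~de la Bret\`eche, D.~Fiorilli and F.~Jouve, \emph{Moments in the Chebotarev density theorem: general class functions}, arXiv preprint (2023).

\bibitem[FG]{FG} F.~Fit\'e and X.~Guitart, \emph{On the rank and the convergence rate towards the Sato--Tate measure}, arXiv:1703.03182.

\bibitem[IK]{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ., vol.~53, American Mathematical Society, Providence, RI, 2004.

\bibitem[KU]{KU} E.~Kowalski and T.~Untrau, \emph{Wasserstein metrics and quantitative equidistribution of exponential sums over finite fields}, arXiv:2505.22059.

\bibitem[Ma]{Ma} B.~Mazur, \emph{Finding meaning in error terms}, Bull. Amer. Math. Soc. \textbf{45} (2008), 185--228.

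\bibitem[Mo]{Mo} H.~L. Montgomery, \emph{Ten lectures on the interface between analytic number theory and harmonic analysis}, CBMS Regional Conf. Ser. in Math., vol.~84, American Mathematical Society, Providence, RI, 1994.

\bibitem[MV]{MV} H.~L. Montgomery and R.~C. Vaughan, \emph{Multiplicative number theory. I. Classical theory}, Cambridge Stud. Adv. Math., vol.~97, Cambridge University Press, Cambridge, 2007.

\bibitem[NT1]{NT1} J.~Newton and J.~A. Thorne, \emph{Symmetric power functoriality for holomorphic modular forms}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{134} (2021), 1--116.

\bibitem[NT2]{NT2} J.~Newton and J.~A. Thorne, \emph{Symmetric power functoriality for holomorphic modular forms, II}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{134} (2021), 117--152.

\bibitem[Pi]{Pi} J.~Pintz, \emph{Oscillatory properties of $M(x)=\sum_{n\leq x}\mu(n)$, I}, Acta Arith. \textbf{42} (1982), 49--55.

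\bibitem[Ra]{Ra} A.~M. Rahimi, \emph{Wasserstein rates of all orders for the Sato--Tate law of Kloosterman sums}, arXiv:2610.16169.

\bibitem[RT]{RT} J.~Rouse and J.~Thorner, \emph{The explicit Sato--Tate conjecture and densities pertaining to Lehmer-type questions}, Trans. Amer. Math. Soc. \textbf{369} (2017), 3575--3604.

\bibitem[Sa]{Sa} P.~Sarnak, \emph{Letter to Barry Mazur on ``Chebyshev's bias'' for $\tau(p)$}, November 2007.

\bibitem[Th]{Th} J.~Thorner, \emph{Effective forms of the Sato--Tate conjecture}, arXiv:2002.10450.

\bibitem[Vi]{Vi} C.~Villani, \emph{Topics in optimal transportation}, Grad. Stud. Math., vol.~58, American Mathematical Society, Providence, RI, 2003.

\end{thebibliography}

\end{document}
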